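# A short proof of the Bernstein–von Mises theorem for mean-field variational Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Yang (2019) showed that, in a regular latent variable model, the mean-field variational posterior is within Kullback–Leibler divergence $CM^3(\log n)^{d+3}/\sqrt n$ of a Gaussian centred at the maximum likelihood estimator, with probability at least $1-CM^{-2}$. We give a short, self-contained proof. It needs no posterior contraction theorem, no normal approximation of the exact posterior, and no estimate of the normalising constant. The key observation is that each mean-field factor is pointwise dominated by a multiple of the corresponding posterior marginal. On a convex parameter set the proof also removes the logarithmic factor and the entropy assumption.

## 1. The theorem

### Setting

Given $\theta\in\Theta\subset\mathbb R^d$, the pairs $(X_i,S_i)$ are i.i.d., and only $X_1,\dots,X_n$ are observed. Translate so that the true parameter is $0$, and let $B=\{|\theta|\le\delta\}\subset\Theta$. The symbol $E$ denotes expectation under the true parameter. Write $p_\theta(x)=p(x\mid\theta)$ and

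$$l(\theta)=\log p_\theta(x),\qquad l_s(\theta)=\log p(s\mid\theta,x),\qquad H^2(\theta)=\int(\sqrt{p_\theta}-\sqrt{p_0})^2 .$$

Let $\pi$ be the prior density and $\hat\theta$ a maximum likelihood estimator. The mean-field approximation minimises

$$D\Big(\textstyle\bigotimes_{j\le d}q_j\otimes\bigotimes_{i\le n}r_i\ \Big\|\ p(\theta,s_1,\dots,s_n\mid X_1,\dots,X_n)\Big)$$

over all densities $q_j(\theta_j)$ and $r_i(s_i)$, where $D$ is the Kullback–Leibler divergence. Let $\hat q=\bigotimes_j\hat q_j$ be the $\theta$-part of any minimiser.

We use the following parts of the assumptions of Han and Yang [1].

**(A1)** $\pi(0)>0$, $\log\pi$ is differentiable at $0$, and $|\log\pi(\theta)-\log\pi(0)|\le C(1+|\theta|^L)$ on $\Theta$.

**(A2)** The function $l$ is $C^3$, and $\nabla l(0)$ and $\nabla^2l(0)$ have finite second moments. The third partial derivatives are bounded on $\Theta$ by $K(x)(1+|\theta|^L)$, with $EK^2<\infty$. The matrix $I=-E\nabla^2l(0)$ is positive definite, and $H^2(\theta)\ge c_1|\theta|^2$ on $\Theta$ for some $c_1>0$.

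**(A3)** The function $l_s$ is three times differentiable on $B$, and $g=\nabla l_s(0)$ and $A=\nabla^2l_s(0)$ have finite fourth moments. The third partial derivatives are bounded on $B$ by $K_s(s,x)$, with $EK_s^2<\infty$. The missing-data Fisher information is

$$I_s=-EA=E\,gg^\top. \tag{1}$$

**(A4)** For $0<\eta\le1$, the model $\{p_\theta\}$ is covered by at most $(C/\eta)^{c_3}$ brackets $[v,u]$ with $\int(\sqrt u-\sqrt v)^2\le\eta^2$.

Since $H^2\le2$, (A2) forces $\Theta$ to be bounded. We use this freely.

Two points in [1] need interpretation.

- The matrix $I_s$ is called the missing-data information there, but it is printed as $EA$, without the minus sign, and identity (1) is not written out. The identity holds whenever $\int p(s\mid\theta,x)\,ds=1$ can be differentiated twice under the integral, in particular for every finite latent space. It cannot be omitted: the appendix shows that the theorem is false without it.
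- The entropy condition of [1] concerns Hellinger balls of radius at most $1$. We read the largest ball as the whole model, which gives (A4). For convex $\Theta$ this reading plays no role, because we do not use (A4).

Put $\Lambda=\operatorname{diag}(I+I_s)$, and let $\gamma_m$ be the density of $N(m,(n\Lambda)^{-1})$.

**Theorem.** *Assume (A1)–(A3). Let $n\ge1$ and $M\ge1$, and suppose that either*

*(i) $\Theta$ is convex, or*

*(ii) (A4) holds and $M^2\ge\log n$.*

*Then, with probability at least $1-CM^{-2}$,*

$$D(\hat q\,\|\,\gamma_{\hat\theta})\le \frac{CM^3}{\sqrt n},$$

*where $C$ depends only on the model and the prior.*

For arbitrary $\Theta$ and any $M\ge1$, apply case (ii) with $\max(M,\sqrt{\log n})$ in place of $M$. The resulting bound is $C(M+\sqrt{\log n})^3/\sqrt n$. This implies the bound $CM^3(\log n)^{d+3}/\sqrt n$ of [1, Theorem 1] for all $M\ge1$ and $n\ge2$.

### Previous work and what is new

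Wang and Blei [2] proved a qualitative variational Bernstein–von Mises theorem under a local asymptotic normality assumption. The quantitative theorem is due to Han and Yang [1]. Zhang and Yang [3] extended that argument to misspecified models. They obtained $CM^3(\log n)^3/\sqrt n$ for $M=O(\sqrt n)$, assuming suitable tests and an exponential moment for $K$. There are also bounds in growing dimension, for strongly log-concave targets [4] and for Gaussian variational families [5]. We treat neither misspecification nor growing dimension.

Like [1], we compare the variational objective with a Gaussian functional. The simplification lies in what that comparison requires.

| In [1] | Here |
|---|---|
| A strengthened form of a posterior contraction theorem from [6] | One application of Markov's inequality (Lemma 2) |
| Transfer of tails to $\hat q$ by a mixture perturbation, which needs a second variational problem (Lemmas 2 and 4) | A pointwise inequality with a three-line proof (Lemma 1) |
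| Laplace expansion of the evidence and normal approximation of the posterior (Lemmas 7 and 10) | Not needed, since the evidence cancels |
| Expansion of the latent term, written out for discrete $S$ and $d=1$ (Lemma 6) | Two one-sided inequalities, for any latent space and any $d$ (Lemma 3) |

Formula (9) below is Lemma 1 of [1], and identity (11) is a rearrangement of the Gaussian calculation in Lemma 5 of [1]. Both are reproved here. Lemma 1 comes from the usual coordinate optimality equation [7, §10.1] by keeping track of its normalising constant; a related density bound for smooth, strongly log-concave targets appears in [4]. The use of square-root likelihood ratios and brackets in Lemma 2 is classical [8, 9]. No result from these sources is assumed.

**Notation.** Throughout,
$$\varepsilon=M/\sqrt n,$$
so $n\varepsilon^2=M^2\ge1$ and the target bound is $Cn\varepsilon^3$. The constants $c,C>0$, and those in $\lesssim$ and $O(\cdot)$, depend only on the model and the prior. We write $|v|_I^2=v^\top Iv$, and $E_q$ for integration over $\theta\sim q$.

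## 2. Mean-field factors are dominated by true marginals

For $f\ge0$ with $0<\int f<\infty$ and any probability density $q$,

$$\int q\log\frac qf=D\Big(q\,\Big\|\,\frac f{\int f}\Big)-\log\int f. \tag{2}$$

So the left side has minimum $-\log\int f$, attained only at $q=f/\int f$.

**Lemma 1.** *Let $p(t,y)$ be a probability density with marginal $p_1(t)$, and fix a density $r(y)$. If $q$ minimises $D(q\otimes r\,\|\,p)$ and the minimum $\Delta$ is finite, then $q\le e^{\Delta}p_1$ almost everywhere.*

*Proof.* Let $k(t)=D(r\,\|\,p(\cdot\mid t))\ge0$. By the chain rule, $D(q\otimes r\,\|\,p)=\int q\log\big(q/(p_1e^{-k})\big)$. By (2), $q=e^\Delta p_1e^{-k}\le e^\Delta p_1$. ∎

## 3. The likelihood

For a function $f(s,x)$, put

$$P_if=\int f(s,X_i)\,p(s\mid0,X_i)\,ds,\qquad \langle f\rangle=\frac1n\sum_iP_if .$$

Thus $\langle f\rangle$ is an i.i.d. average with mean $Ef$ and variance at most $Ef^2/n$. Define

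$$\tau=\varepsilon\big(|g|+(\|A\|+K_s)^{1/2}\big),\qquad \omega=\min(\tau^2,\tau^3).$$

By (A3), $E\tau^4\lesssim\varepsilon^4$. Hence $E\omega\lesssim\varepsilon^3$ and $E(\omega/\varepsilon^2)^2\lesssim1$. Chebyshev's inequality shows that, outside an event of probability $O(M^{-2})$,

$$|\langle f\rangle-Ef|\le\varepsilon\quad\text{for }f=\nabla l(0),\ \nabla^2l(0),\ K,\ gg^\top,\ A,\ K_s,\ \omega/\varepsilon^2. \tag{3}$$

Assume (3) from now on. In particular, $\langle\omega\rangle\lesssim\varepsilon^3$.

By Jensen's inequality, $E[l(\theta)-l(0)]$ and $P_i[l_s(\theta)-l_s(0)]$ are maximal at $\theta=0$. Their Taylor remainders are integrable (almost surely, in the second case), so their linear terms vanish:

$$E\nabla l(0)=0,\qquad P_ig=0 .$$

Let $\ell(\theta)=\sum_i\log(p_\theta/p_0)(X_i)$ and $z=\langle\nabla l(0)\rangle$. Then $|z|\le\varepsilon$. Taylor's formula, (3) and the boundedness of $\Theta$ give

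$$\big|n^{-1}\nabla\ell(\theta)-z+I\theta\big|\lesssim\varepsilon|\theta|+|\theta|^2 . \tag{4}$$

This holds on $B$, and on all of $\Theta$ when $\Theta$ is convex.

**Lemma 2.** *Outside a further event of probability $O(M^{-2})$, we have $\ell(\theta)\le CM^2-cn|\theta|^2$ for all $\theta\in\Theta$.*

This is the only place where (i) or (ii) is used.

*Proof under (i).* Let $f(\theta)=\ell(\theta)/2+c_1n|\theta|^2/4$. Since $Ee^{\ell(\theta)/2}=(1-H^2(\theta)/2)^n$, we have $Ee^{f(\theta)}\le e^{-c_1n|\theta|^2/4}$. By Markov's inequality we may assume that
$$\int_\Theta e^f\le M^2n^{-d/2}.$$

Fix $\theta\in\Theta$. The ball $(1-n^{-1/2})\theta+n^{-1/2}B$ lies in $\Theta$, has volume $cn^{-d/2}$, and lies within distance $Cn^{-1/2}$ of $\theta$. By (4), $|\nabla f(\theta')|\lesssim n(\varepsilon+|\theta'|)$ on $\Theta$. So $f\ge f(\theta)-C(M+\sqrt n|\theta|)$ on this ball. Integrating $e^f$ over the ball gives

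$$f(\theta)\le\log(CM^2)+C(M+\sqrt n|\theta|)\le CM^2+c_1n|\theta|^2/8,$$

which is the claim.

*Proof under (ii).* Cover the model by $N\le(Cn)^{c_3}$ brackets $[v_k,u_k]$ of size $1/n$, each meeting the model. Let $h_k=\sup\{H^2(\theta):v_k\le p_\theta\le u_k\}$. By Cauchy–Schwarz, $\int\sqrt{u_kp_0}\le1-h_k/2+1/n$. Therefore

$$Y=\sum_ke^{nh_k/2}\prod_i\sqrt{(u_k/p_0)(X_i)}$$

has mean at most $eN$. By Markov's inequality we may assume $Y\le NM^2$. Then $\ell(\theta)+nH^2(\theta)\le2\log Y\le CM^2$ for every $\theta$. ∎

Since $\ell(\hat\theta)\ge0$, Lemma 2 gives $|\hat\theta|\lesssim\varepsilon$. To treat all $M$ at once, set $a=\hat\theta$ if $|\hat\theta|\le\delta/2$, and $a=0$ otherwise. Then

$$|a|\lesssim\varepsilon,\qquad|z-Ia|\lesssim\varepsilon^2,\qquad|a-\hat\theta|^2\lesssim\varepsilon^3. \tag{5}$$

In the first case this follows from (4) and $\nabla\ell(\hat\theta)=0$. In the second case it follows from $\varepsilon\gtrsim1$.

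Write the posterior density of $\theta$ as $e^{-V}/Z$, where

$$V(\theta)=\frac n2|a|_I^2-\ell(\theta)-\log\frac{\pi(\theta)}{\pi(0)}\ \text{ on }\Theta,\qquad V=+\infty\ \text{ off }\Theta .$$

By (A1) and the boundedness of $\Theta$, the prior term is $O(|\theta|)$, and hence also $O(n\varepsilon^2|\theta|)$. Lemma 2 gives

$$V(\theta)\ge cn|\theta|^2-CM^2\quad\text{on }\mathbb R^d. \tag{6}$$

Integrating (4) from $0$ to $\theta$ and using (5) gives

$$V(\theta)=\frac n2|\theta-a|_I^2+O\big(n(\varepsilon+|\theta|)^3\big)\quad\text{on }B. \tag{7}$$

The lower bound in (7) holds on all of $\mathbb R^d$. Off $B$ it follows from (6), because there $(\varepsilon+|\theta|)^3\ge\delta(\varepsilon+|\theta|)^2$.

## 4. The latent variables

For a density $q$ on $\Theta$, define

$$J_i(q)=\inf_r\,E_q\,D\big(r\,\|\,p(\cdot\mid\theta,X_i)\big)\ge0,\qquad J(q)=\sum_iJ_i(q).$$

This is the cost of making the latent variables independent of $\theta$.

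**Lemma 3.** *Let $q$ have covariance $\Sigma$ and satisfy $E_q|\theta|^6\lesssim\varepsilon^6$. Then*

$$J(q)\ge\frac n2\operatorname{tr}(I_s\Sigma)-Cn\varepsilon^3 .$$

*If $q$ is supported in $B$, then also $J(q)\le\frac n2\operatorname{tr}(I_s\Sigma)+Cn\varepsilon^3$.*

*Proof.* First let $q$ be supported in $B$, with mean $m$. Put $w=l_s(\theta)-l_s(0)$ and $\bar w=E_qw$. The quantity minimised in $J_i$ is $\int r\log\big(r/(p(\cdot\mid0,X_i)e^{\bar w})\big)$. We have

$$P_iE_qe^w=1, \tag{8}$$

and (2) gives

$$J_i=-\log P_ie^{\bar w}. \tag{9}$$

We claim that, for every $(s,x)$,

$$E_qe^w-e^{\bar w}\ge\tfrac12g^\top\Sigma g-C\omega,\qquad e^{\bar w}-1-\bar w\ge\tfrac12(g^\top m)^2-C\omega. \tag{10}$$

Taylor's formula and the moment assumption give
$$\|g^\top\theta\|_{L^3(q)}\lesssim\tau,\qquad \|w-g^\top\theta\|_{L^3(q)}\lesssim\tau^2 .$$
If $\tau>1$, both left sides in (10) are nonnegative, and both right sides are nonpositive for large $C$. If $\tau\le1$, then $\|w\|_{L^3(q)}\lesssim\tau$. Since $e^t\ge1+t+t^2/2+t^3/6$ for all real $t$,

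$$E_qe^w\ge1+\bar w+\tfrac12E_q(g^\top\theta)^2-C\tau^3 .$$

Also, since $|\bar w|\lesssim\tau\le1$,

$$e^{\bar w}=1+\bar w+\tfrac12(g^\top m)^2+O(\tau^3).$$

These two relations prove (10).

*Lower bound.* By (8), (9) and $-\log t\ge1-t$, we have $J_i\ge P_i(E_qe^w-e^{\bar w})$. The first inequality in (10), with (3) and (1), yields

$$J/n\ge\tfrac12\langle g^\top\Sigma g\rangle-C\langle\omega\rangle\ge\tfrac12\operatorname{tr}(I_s\Sigma)-C\varepsilon^3 .$$

*Upper bound.* Let $\psi(t)=e^{-t}-1+t$. On $[0,\infty)$ this function is increasing, convex, and at most $\min(t,t^2)$. Jensen's inequality and $P_ig=0$ give $0\le J_i\le-P_i\bar w\le CP_i\tau^2$. Hence $\psi(J_i)\le P_i\psi(C\tau^2)\lesssim P_i\omega$. By (9) and the second inequality in (10),

$$J_i=1-P_ie^{\bar w}+\psi(J_i)\le-P_i\bar w-\tfrac12P_i(g^\top m)^2+CP_i\omega .$$

Now $w=g^\top\theta+\frac12\theta^\top A\theta+O(K_s|\theta|^3)$, and
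$$\langle K_s\rangle E_q|\theta|^3\le CE_q|\theta|^3+\varepsilon\delta E_q|\theta|^2\lesssim\varepsilon^3 .$$
Averaging over $i$ and using (3) and (1), we get

$$J/n\le\tfrac12E_q[\theta^\top I_s\theta]-\tfrac12m^\top I_sm+C\varepsilon^3=\tfrac12\operatorname{tr}(I_s\Sigma)+C\varepsilon^3 .$$

*Lower bound for general $q$.* Let $\beta=\int_Bq$. Let $q'$ be $q$ conditioned on $B$, with mean $m'$ and covariance $\Sigma'$. (If $\beta=0$, take $q'$ to be the point mass at $0$.) Conditioning on $B$ does not increase $E|\theta|^6$, so the bound just proved applies to $q'$. Divergences are nonnegative, so $J(q)\ge\beta J(q')$. Finally, $I_s$ is positive semidefinite and $|m'|\le\delta<|\theta|$ off $B$. Therefore

$$\operatorname{tr}(I_s\Sigma)\le E_q|\theta-m'|_{I_s}^2\le\beta\operatorname{tr}(I_s\Sigma')+CE_q|\theta|^3\le\beta\operatorname{tr}(I_s\Sigma')+C\varepsilon^3 .$$

Together these give the lower bound for $q$. ∎

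## 5. Proof of the theorem

Let $\kappa=\gamma_0(0)$, a constant multiple of $n^{d/2}$. By the chain rule, the infimum of the variational objective over $r_1,\dots,r_n$ equals $F(q)+\log(\kappa Z)$, where

$$F(q)=E_q\big[\log(q/\kappa)+V\big]+J(q).$$

So $\hat q$ minimises $F$ over product densities.

For a product density $q$ with mean $m$ and covariance $\Sigma$, replace $V$ and $J$ by their quadratic approximations:

$$G(q)=E_q\Big[\log(q/\kappa)+\frac n2|\theta-a|_I^2\Big]+\frac n2\operatorname{tr}(I_s\Sigma).$$

Because $\Sigma$ is diagonal, $\operatorname{tr}((I+I_s)\Sigma)=\operatorname{tr}(\Lambda\Sigma)=E_q|\theta-m|_\Lambda^2$. Hence

$$G(q)=D(q\,\|\,\gamma_m)+\frac n2|m-a|_I^2. \tag{11}$$

**Step 1: the minimum is small.** Let $R\subset B$ be the cube with centre $a$ and side $\delta/\sqrt d$, and let $q^\circ$ be $\gamma_a$ conditioned on $R$. This is a product density with mean $a$, and $E_{q^\circ}|\theta|^6\lesssim\varepsilon^6$. By (11), $G(q^\circ)=-\log\int_R\gamma_a\lesssim1/n\le n\varepsilon^3$. So (7) and Lemma 3 give

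$$F(\hat q)\le F(q^\circ)\le G(q^\circ)+Cn\varepsilon^3\le Cn\varepsilon^3. \tag{12}$$

**Step 2: $E_{\hat q}|\theta|^6\lesssim\varepsilon^6$.** If $\varepsilon>1$, this holds because $\Theta$ is bounded. If $\varepsilon\le1$, then (12) gives $F(\hat q)\le CM^2$. Apply Lemma 1 to the joint posterior, with $t=\theta_j$, with $r$ the product of all the other optimal factors, and with $\Delta=F(\hat q)+\log(\kappa Z)$. The normalising constant $Z$ cancels, and (6) gives

$$\hat q_j(\theta_j)\le\kappa\,e^{F(\hat q)}\int e^{-V(\theta)}\,d\theta_{-j}\le C\sqrt n\,e^{CM^2-cn\theta_j^2}.$$

Thus $E_{\hat q}\exp(cn\theta_j^2/2)\le e^{CM^2}$. Jensen's inequality for the concave map $x\mapsto x^{1/M^2}$ gives $E_{\hat q}\exp\big(c\theta_j^2/(2\varepsilon^2)\big)\le e^C$. The moment bound follows.

**Step 3: conclusion.** By Step 2, the lower bounds in (7) and Lemma 3 apply to $\hat q$. With (12), they give

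$$G(\hat q)\le F(\hat q)+Cn\varepsilon^3\le Cn\varepsilon^3 .$$

Let $m$ be the mean of $\hat q$. Since $I$ is positive definite, (11) and (5) yield

$$D(\hat q\,\|\,\gamma_{\hat\theta})=D(\hat q\,\|\,\gamma_m)+\frac n2|m-\hat\theta|_\Lambda^2\lesssim G(\hat q)+n|a-\hat\theta|^2\lesssim n\varepsilon^3=\frac{M^3}{\sqrt n}.\qquad∎$$

The last display also gives $\sqrt n\,|m-\hat\theta|\lesssim M^{3/2}n^{-1/4}$. This recovers [1, Corollary 1], without its logarithmic factor when $\Theta$ is convex.

## Appendix. Identity (1) cannot be omitted

This example is not part of the proof. It justifies our reading of (A3).

Let $\Theta=B=[-\frac12,\frac12]$, with the uniform prior, and let $X\sim N(\theta,1)$. Let $\phi$ be the standard normal density. Given $\theta$, let $S$ be independent of $X$, with density

$$k_\theta(s)=(1-\theta^2)\phi(s)+\theta^2\phi(s-1/\theta),\qquad k_0=\phi .$$

Then $w=\log(1-\theta^2)+\log(1+b)$, where

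$$b=\frac{\theta^2}{1-\theta^2}\exp\Big(\frac s\theta-\frac1{2\theta^2}\Big).$$

For each $s$, the function $b$ is smooth in $\theta$ and vanishes to infinite order at $0$. So $g=0$ and $A=-2$, and (1) fails.

By the chain rule, the third derivative of $\log(1+b)$ is $O\big(\min(1,b)(1+|s|)^3|\theta|^{-9}\big)$. If $|s\theta|\le\frac14$, then $b\le e^{-1/(4\theta^2)}$. Otherwise $|\theta|^{-1}\le4|s|$. So we may take $K_s=C(1+|s|)^{12}$. Every other assumption therefore holds, as does the Lipschitz condition on $\theta\mapsto E\nabla^2l_s(\theta)$ imposed in [1].

**Proposition.** *In this model there is no $\lambda>0$ for which $D\big(\hat q\,\|\,N(\hat\theta,1/(n\lambda))\big)\to0$ in probability.*

*Proof.* Suppose there is such a $\lambda$. Section 3 does not use (1). Fix $M$ so large that its good event meets $\{1\le\sqrt n\bar X\le2\}$ with probability bounded away from zero. Choose a sequence of samples in this intersection along which the divergence tends to $0$.

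For large $n$ we have $a=\hat\theta=\bar X$ and $V=\frac n2(\theta-a)^2$ on $\Theta$. Let $\nu=N(a/3,1/(3n))$ and $\kappa=\sqrt{3n/(2\pi)}$. Completing the square gives, for $q$ on $\Theta$,

$$F(q)=D(q\,\|\,\nu)+na^2/3+\big(J(q)-nE_q\theta^2\big). \tag{13}$$

The choice $r=\phi$ shows that $J(q)\le-nE_q\log(1-\theta^2)$. Taking $q$ to be $\nu$ conditioned on $\Theta$ gives $F(\hat q)\le na^2/3+o(1)=O(1)$. The argument of Step 2 then gives $E_{\hat q}\theta^6=O(n^{-3})$.

Let $q'$ be $\hat q$ conditioned on $|\theta|\le n^{-1/4}$, and put $\bar w=E_{q'}w$. By the assumed convergence and Pinsker's inequality, $q'$ eventually gives each of $\{\theta>0\}$ and $\{\theta<0\}$ mass at least some fixed $\alpha>0$.

- For $|s|\le n^{1/4}/4$, we have $\bar w\le-E_{q'}\theta^2+e^{-\sqrt n/4}$.
- For all other $s$ we use $\phi e^{\bar w}\le\phi^\alpha$. This holds because $k_\theta\le1$ always, and $k_\theta(s)\le\phi(s)$ when $s\theta<0$.

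Thus $\int\phi e^{\bar w}\le\exp(-E_{q'}\theta^2)+o(1/n)$. By (9) and the sixth moment bound,

$$J(\hat q)\ge J(q')\int_{|\theta|\le n^{-1/4}}\hat q\ \ge\ nE_{\hat q}\theta^2-o(1).$$

Now (13) forces $D(\hat q\,\|\,\nu)\to0$. By Pinsker's inequality, the total variation distance between $\nu$ and $N(a,1/(n\lambda))$ tends to $0$. This is impossible, since $\sqrt n\,a\ge1$. ∎
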